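\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{algorithm, algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Fr}[1]{\|#1\|_{\mathrm{F}}}
\newcommand{\Op}[1]{\|#1\|_{\mathrm{op}}}

\title{A short proof for network online change point localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the main theorem of Yu, Madrid Padilla, Wang and Rinaldo on online change point detection in sparse Bernoulli networks. For their polynomial-time algorithm and their tuning parameters, we show that with probability greater than $1-\alpha$ there is no false alarm and, up to integer rounding,
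\[
\mbox{detection delay} \;\lesssim\; \frac{r}{\kappa_0^2 n\rho}\left\{1+\frac{\log(\Delta/\alpha)}{n\rho}\right\}.
\]
Here $n$ is the number of nodes, $\rho$ the largest edge probability, and $\Delta$, $r$ and $\kappa_0$ are the time, rank and normalised size of the change. This implies their bound $r\log(\Delta/\alpha)/(\kappa_0^2n\rho)$.

False alarms are ruled out by one scalar Chernoff bound. Detection requires an operator norm bound at a single time. We prove that bound directly, by comparing the sparse noise matrix with a dense matrix on a random subset of the nodes.
\end{abstract}

\section{Introduction}

Suppose that independent random networks on the same $n$ nodes arrive one at a time, and that their edge probabilities may change after an unknown time $\Delta$. An online procedure must decide after each arrival whether to raise an alarm. It should stay silent until the change, with probability at least $1-\alpha$, and react soon afterwards.

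\citet{yu2021} proposed a polynomial-time procedure for this task, and their Theorem~1 bounds both its false alarm probability and its delay. The procedure combines the CUSUM statistic of \citet{page1954}, in the network form of \citet{wang2021}, with the singular value thresholding of \citet{chatterjee2015}. Other procedures have been studied by \citet{zhang2019} for community structures, by \citet{marenco2022} for random dot product graphs, and by \citet{xudubey2021} for missing values and temporal dependence.

The proof in \citet{yu2021}, which is the only one we know, imports four lemmas from earlier papers. With these it controls the thresholded estimator at all times simultaneously, and it then bounds the delay through a chain of auxiliary random times. We show that much less is needed.

\subsection{List of contributions}

\begin{itemize}
\item We control false alarms without spectral analysis. The clipping step and the norm check already in the algorithm make a scalar Chernoff bound valid at all times (Lemma~\ref{lem-scalar}). Detection then reduces to a few deterministic inequalities at one time point.
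\item We prove the one random matrix estimate that remains (Lemma~\ref{lem-op}). The only results quoted anywhere in the argument are Hoeffding's lemma, the standard net bound for the sphere and Weyl's inequality.
\item The same proof replaces the product $n\rho\log(\Delta/\alpha)$ by the sum $n\rho+\log(\Delta/\alpha)$, both in the delay and in the signal-to-noise condition.
\end{itemize}

We write $(M,V)=\tr(M^\top V)$, and $\Fr{\cdot}$, $\Op{\cdot}$ and $\|\cdot\|_\infty$ for the Frobenius, operator and entrywise maximum norms. We set $c_{ij}=2$ for $i<j$ and $c_{ii}=1$, so that $(M,V)=\sum_{i\le j}c_{ij}M_{ij}V_{ij}$ for symmetric matrices.

\section{Methods}

The model and the procedure are those of \citet{yu2021}.

\begin{definition}[Inhomogeneous Bernoulli networks]
A symmetric random matrix $A\in\{0,1\}^{n\times n}$ is an inhomogeneous Bernoulli network if the entries $\{A_{ij},\,i\le j\}$ are independent. Networks without loops are the case $\E(A_{ii})=0$.
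\end{definition}

\begin{definition}[CUSUM statistics]
For a sequence of matrices $\{X(l)\}$ and integers $1\le s<t$, let
\[
\widehat X_{s,t}=\sum_{l=1}^t w_lX(l), \qquad
w_l=\sqrt{\frac{t-s}{st}}\ \ (l\le s),\qquad w_l=-\sqrt{\frac{s}{(t-s)t}}\ \ (l>s).
\]
The weights satisfy $\sum_l w_l=0$ and $\sum_l w_l^2=1$.
\end{definition}

\begin{definition}[Universal singular value thresholding]
For a symmetric matrix $X$, form $\mathrm{USVT}(X,\tau_1,\tau_2)$ in two steps. First set to zero the eigenvalues of $X$ of modulus less than $\tau_1$. Then clip every entry of the result to $[-\tau_2,\tau_2]$.
\end{definition}

The procedure, given in Algorithm~\ref{alg}, reads two independent streams $\{A(t)\}$ and $\{B(t)\}$. It estimates the direction of a change from $B$ and tests that direction on $A$. At time $t$ it examines the split points
\[
\mathcal S(t)=\{s:\ t-s\in\{1,2,4,\ldots\},\ t-s\le t/2\},
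\]
of which there are $\lfloor\log_2t\rfloor\le t/2$.

\begin{algorithm}[ht]
\caption{The detection procedure of \citet{yu2021}}\label{alg}
\begin{algorithmic}
\For{$t=2,3,\ldots$ and $s\in\mathcal S(t)$}
\State $\widetilde B_{s,t}\leftarrow\mathrm{USVT}(\widehat B_{s,t},\tau_{1,s,t},\tau_{2,s,t})$
\If{$\Fr{\widetilde B_{s,t}}>C\log^{1/2}(t/\alpha)$ and $(\widehat A_{s,t},\widetilde B_{s,t})>b_t\Fr{\widetilde B_{s,t}}$}
\State raise an alarm and \Return $\widehat t=t$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

We put $\widehat t=\infty$ if no alarm is raised. This is Algorithm~2 of \citet{yu2021}. One line of their pseudocode has the subscript $t-s$ in place of $s$; we follow their display~(1) and their proof.

\section{Theory}

\subsection{Assumptions}

\begin{assumption}\label{as-model}
The matrices $A(1),B(1),A(2),B(2),\ldots$ are independent inhomogeneous Bernoulli networks on $n\ge2$ nodes, with $\E\{A(t)\}=\E\{B(t)\}=\Theta(t)$. The sparsity $\rho=\sup_t\|\Theta(t)\|_\infty$ satisfies $n\rho\ge\log n$.
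\end{assumption}

\begin{assumption}[One change point]\label{as-one}
For some integer $\Delta\ge1$ and matrices $\Theta_1\neq\Theta_2$, we have $\Theta(t)=\Theta_1$ for $t\le\Delta$ and $\Theta(t)=\Theta_2$ for $t>\Delta$. Write
\[
\kappa=\Fr{\Theta_1-\Theta_2},\qquad \kappa_0=\kappa/(n\rho),\qquad r=\mathrm{rank}(\Theta_1-\Theta_2).
\]
\end{assumption}

\begin{assumption}[No change point]\label{as-none}
The matrix $\Theta(t)$ does not depend on $t$.
\end{assumption}

\subsection{Main results}

Parts (i) and (ii) below are Theorem~1 of \citet{yu2021}, with two degenerate cases made explicit (Remark~\ref{rem}). Part (iii) is the sharper form that the proof delivers.

\begin{theorem}\label{thm}
Fix constants $C\ge60$ and $C_1\ge7$, and put $K=7C+2C_1+19$ and $C_d=C_{\mathrm{SNR}}=12K^2$. Let $\alpha\in(0,1)$ and let Assumption~\ref{as-model} hold. Run Algorithm~\ref{alg} with
\[
b_t=C_1\sqrt{\rho\log(t/\alpha)},\qquad \tau_{1,s,t}=C\sqrt{n\rho}+\varepsilon_t,\qquad \tau_{2,s,t}=\rho\sqrt{\frac{(t-s)s}{t}},
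\]
where $\varepsilon_t=\sqrt{2\log\{t(t+1)\log_2(t)/\alpha\}}$.
\begin{itemize}
\item[(i)] Under Assumption~\ref{as-none}, $\Prob(\widehat t=\infty)>1-\alpha$.
\item[(ii)] Under Assumption~\ref{as-one}, if $\Delta/\alpha\ge2$ and
\begin{equation}\label{eq-snr}
\Delta\kappa_0^2n\rho>C_{\mathrm{SNR}}\,r\log(\Delta/\alpha),
\end{equation}
then
\[
\Prob\big(0<\widehat t-\Delta<\max\{2,D_0\}\big)>1-\alpha,\qquad\mbox{where } D_0=\frac{C_d\,r\log(\Delta/\alpha)}{\kappa_0^2n\rho}.
\]
\item[(iii)] Under Assumption~\ref{as-one}, let $D=4K^2r\{n\rho+\log(\Delta/\alpha)\}/\kappa^2$. If $\Delta\ge D$, then
\[
\Prob\big(0<\widehat t-\Delta<\max\{2,D\}\big)>1-\alpha.
\]
\end{itemize}
\end{theorem}

\begin{remark}\label{rem}
The original statement of (ii) has $D_0$ in place of $\max\{2,D_0\}$ and does not mention $\Delta/\alpha\ge2$. Both adjustments are forced. To see this, take $n$ even, $\Theta_1=0$, and $\Theta_2$ equal to half the adjacency matrix of the balanced complete bipartite graph. Then $r=2$ and $\rho=\kappa_0^2=1/2$.

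The delay is an integer, so our event coincides with the original one whenever $D_0>1$. When $D_0\le1$ the original event is empty, and (ii) asserts a delay of exactly one. This case occurs in the example for large $n$, where \eqref{eq-snr} holds.

The condition $\Delta/\alpha\ge2$ is automatic unless $\Delta=1$ and $\alpha>1/2$. Like $n\ge2$, it is assumed in Step~3.1.1 of the original proof. In the example with $n=2$, $\Delta=1$ and $\alpha$ close to one, \eqref{eq-snr} holds and $D_0<1$. Yet no alarm is possible at time $2$, since $\Fr{\widetilde B_{1,2}}\le2\tau_{2,1,2}<1<C\log^{1/2}(2/\alpha)$. Part (iii) does not need this condition.
\end{remark}

\subsection{Comparisons with existing work}

\citet{yu2021} exclude false alarms by showing that $\widetilde B_{s,t}=0$ at every time before the change. They use the clipping and the norm check to apply Bernstein's inequality at one pair $(s,t)=(\Delta,\Delta+2^J)$. We borrow that use of clipping and that choice of pair. Our observation is that the scalar bound is summable over all pairs, so it already excludes false alarms, whatever the value of $\tau_{1,s,t}$. The accuracy of $\widetilde B_{s,t}$ then matters at one pair only.

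For that accuracy, \citet{yu2021} quote an oracle inequality of \citet{xu2018}. Since the signal has rank exactly $r$, a rank count suffices. Counts of this kind are standard for hard thresholding; see \citet{bunea2011} and \citet{klopp2011}.

Lemma~\ref{lem-op} plays the role of Lemma~S.6 of \citet{wang2021}, which \citet{yu2021} quote without proof. The idea of bounding the trace moments of a sparse matrix by those of a smaller dense matrix is due to \citet[Proposition~2.1]{bandeira2016}; see \citet[Theorem~4.8]{latala2018} for bounded entries. Bandeira and van Handel sort closed walks by shape and use a dense matrix whose dimension grows with the order of the moment. We instead keep each node independently with probability $\min\{4\rho,1\}$. The comparison then holds walk by walk, and one matrix serves for all moments. Summing the moments gives the tail bound directly, with no symmetrisation and no concentration inequality for the norm. We have not seen this variant elsewhere.

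\section{Discussions}

The two halves of Theorem~\ref{thm} rest on different parts of the algorithm. Clipping and the norm check keep false alarms rare, and eigenvalue thresholding makes the delay short. We have not optimised the constants. We also do not revisit the other results of \citet{yu2021}: the average run length variant, the NP-hard procedure and the lower bound. The last concerns the worst-case expected delay, which is a different criterion from the high-probability bounds above.

\appendix
\section*{Appendices}

Appendix~\ref{app-lem} proves the two probabilistic lemmas and Appendix~\ref{app-main} proves the theorem. We use three textbook facts.
\begin{itemize}
\item[(F1)] If $Y$ has mean zero and takes values in an interval of length $R$, then $\E e^{aY}\le e^{a^2R^2/8}$ for all real $a$ \citep{hoeffding1963}.
\item[(F2)] For $\eta\in(0,1/2)$, there is a set $\mathcal N$ of at most $(1+2/\eta)^d$ unit vectors in $\mathbb R^d$ such that $\Op{G}\le(1-2\eta)^{-1}\max_{v\in\mathcal N}|v^\top Gv|$ for every symmetric $d\times d$ matrix $G$ \citep[Lemmas~5.2 and~5.4]{vershynin2012}.
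\item[(F3)] Adding $W$ to a matrix moves each ordered singular value by at most $\Op{W}$ (Weyl's inequality).
\end{itemize}

\section{Network change point lemmas}\label{app-lem}

\begin{lemma}\label{lem-scalar}
In the setting of Theorem~\ref{thm}, let $\mathcal E$ be the event that
\begin{equation}\label{eq-E}
|(\widehat A_{s,t}-\widehat\Theta_{s,t},\widetilde B_{s,t})|\le b_t\Fr{\widetilde B_{s,t}}
\end{equation}
for all $t\ge2$ and $s\in\mathcal S(t)$ such that $\Fr{\widetilde B_{s,t}}>C\log^{1/2}(t/\alpha)$. Then $\Prob(\mathcal E^c)<2\alpha/3$.
\end{lemma}

\begin{proof}
Condition on the stream $B$ and fix such a pair $(s,t)$. Write $V=\widetilde B_{s,t}$ and $L=\log(t/\alpha)$, and let
\[
Z=\frac12\sqrt{\frac L\rho}\,\frac{(\widehat A_{s,t}-\widehat\Theta_{s,t},V)}{\Fr V}
=\sum_{l\le t}\sum_{i\le j}a_{ijl}\{A_{ij}(l)-\Theta_{ij}(l)\},
\qquad a_{ijl}=\frac12\sqrt{\frac L\rho}\,\frac{c_{ij}w_lV_{ij}}{\Fr V}.
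\]
Clipping gives $|w_lV_{ij}|\le|w_l|\tau_{2,s,t}\le\rho$, and the norm check gives $\Fr V\ge\sqrt L$. Hence $|a_{ijl}|\le\sqrt\rho\le1$. Also $\sum a_{ijl}^2\le L/(2\rho)$, because $c_{ij}^2\le2c_{ij}$.

If $X$ is Bernoulli with mean $\theta\le\rho$ and $|a|\le1$, then $\E e^{a(X-\theta)}\le e^{\theta(e^a-1-a)}\le e^{\rho a^2}$. Therefore $\E e^{\pm Z}\le e^{L/2}$. Failure of \eqref{eq-E} means $|Z|>C_1L/2\ge7L/2$, which by Markov's inequality has probability at most $2e^{-3L}=2(\alpha/t)^3$. Summing over the at most $t/2$ values of $s$, and then over $t$, gives $\Prob(\mathcal E^c)\le\alpha^3\sum_{t\ge2}t^{-2}<2\alpha/3$.
\end{proof}

\begin{lemma}\label{lem-op}
Under Assumption~\ref{as-model}, let $W=\sum_{l=1}^tw_l\{B(l)-\Theta(l)\}$, where $\sum_lw_l^2=1$. Then for every $\varepsilon\ge0$,
\[
\Prob\big(\Op W\ge60\sqrt{n\rho}+\varepsilon\big)\le e^{-\varepsilon^2/2}.
\]
\end{lemma}

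\begin{proof}
\textbf{Step 1: comparison with a dense matrix on a random set of nodes.}
Let $q=\min\{4\rho,1\}$ and $X_{ij}(l)=B_{ij}(l)-\Theta_{ij}(l)$. Let $Y$ equal $21/20$ with probability $1/4$ and $-7/20$ otherwise. Its moments are
\[
\E Y^p=\tfrac14(21/20)^p\{1+3(-1/3)^p\}.
\]
Thus $\E Y=0$, and $\E Y^p\ge1/4$ for all $p\ge2$; for odd $p$, use $(21/20)^3\ge9/8$. On the other hand, $|\E X_{ij}(l)^p|\le\E X_{ij}(l)^2\le\min\{\rho,1/4\}=q/4$ for $p\ge2$. Hence
\begin{equation}\label{eq-mom}
|\E X_{ij}(l)^p|\le q\,\E Y^p\qquad\mbox{for all }p\ge1.
\end{equation}

Let $G$ be the symmetric matrix with $G_{ij}=\sum_l|w_l|Y_{ij}(l)$, where the $Y_{ij}(l)$, $i\le j$, are independent copies of $Y$. Independently, let $I$ contain each node with probability $q$, independently across nodes. Write $G_I$ for the principal submatrix of $G$ on $I$. For $k\ge1$, expand over closed walks with time labels:
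\[
\tr W^k=\sum_{i_1,\ldots,i_k}\ \sum_{l_1,\ldots,l_k}\ \prod_{u=1}^kw_{l_u}X_{i_ui_{u+1}}(l_u),\qquad i_{k+1}=i_1.
\]
Consider a term whose walk visits $m$ distinct nodes, and let $g\ge0$ be the expectation of the corresponding term of $\tr G^k$. The walk is connected, so it uses at least $m-1$ distinct edges, and the term involves at least $m-1$ distinct independent variables. Applying \eqref{eq-mom} to each variable in the term shows that its expectation is at most $q^{m-1}g$. The corresponding term of $\tr G^k$ appears in $\tr G_I^k$ exactly when its $m$ nodes lie in $I$, which has probability $q^m$. Summing over all terms,
\[
q\,\E\tr W^k\le\E\tr G_I^k.
\]
This also holds for $k=0$, when both sides equal $nq$. All the matrices are bounded, so we may sum the power series of $\cosh$. For $x>0$ we obtain
\begin{equation}\label{eq-cosh}
q\,\E\cosh(x\Op W)\le q\,\E\tr\cosh(xW)\le\E\tr\cosh(xG_I)\le\E\big\{|I|\cosh(x\Op{G_I})\big\},
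\end{equation}
where an empty $I$ contributes zero.

\medskip\noindent
\textbf{Step 2: a net for the dense matrix.}
Fix a non-empty $I$ and a unit vector $v\in\mathbb R^I$. Then $v^\top G_Iv=\sum_l\sum_{i\le j}c_{ij}v_iv_j|w_l|Y_{ij}(l)$, and the squares of the coefficients sum to at most $2$. By (F1) with $R=7/5$, we have $\E\cosh(\mu\,v^\top G_Iv)\le e^{0.49\mu^2}$ for all $\mu$. Take $\mu=x/0.99$ and apply (F2) with $\eta=1/200$. Since $0.49/0.99^2<1/2$,
\[
\E\{\cosh(x\Op{G_I})\mid I\}\le401^{|I|}e^{x^2/2}.
\]
As $|I|$ is binomial, $\E\{|I|\,401^{|I|}\}=401\,nq\,(1+400q)^{n-1}\le401\,nq\,e^{1600n\rho}$. Markov's inequality and \eqref{eq-cosh} now give
\[
\Prob(\Op W\ge x)\le2e^{-x^2}\,\E\cosh(x\Op W)\le802\,n\,e^{1600n\rho-x^2/2}\le e^{1611n\rho-x^2/2},
\]
where we used $802\,n\le n^{11}\le e^{11n\rho}$. Finally, $x=60\sqrt{n\rho}+\varepsilon$ satisfies $x^2/2\ge1800n\rho+\varepsilon^2/2$.
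\end{proof}

\section{Proof of the main result}\label{app-main}

\begin{proof}[Proof of Theorem~\ref{thm}]
\textbf{Step 1: no false alarms.}
On $\mathcal E$, a pair $(s,t)$ with $\widehat\Theta_{s,t}=0$ cannot meet both alarm conditions. Since $\sum_lw_l=0$, this covers every pair under Assumption~\ref{as-none}, and (i) follows from Lemma~\ref{lem-scalar}. Under Assumption~\ref{as-one} it covers every pair with $t\le\Delta$, so $\widehat t>\Delta$ on $\mathcal E$.

\medskip\noindent
\textbf{Step 2: the estimate at one pair.}
We turn to (iii). Let $h$ be the smallest of $1,2,4,\ldots$ with $h\ge D/2$, and let $T=\Delta+h$. Either $h=1$ or $h<D$. Hence $h<\max\{2,D\}$ and $h\le\Delta$, and in particular $\Delta\in\mathcal S(T)$. Write
\[
M=\widehat\Theta_{\Delta,T}=\sqrt{\frac{\Delta h}{T}}\,(\Theta_1-\Theta_2),\qquad W=\widehat B_{\Delta,T}-M,\qquad V=\widetilde B_{\Delta,T},\qquad\tau=\tau_{1,\Delta,T}.
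\]
By Lemma~\ref{lem-op}, $\Prob(\Op W\ge\tau)\le e^{-\varepsilon_T^2/2}\le\alpha/6$. So the event $\mathcal E\cap\{\Op W<\tau\}$ has probability greater than $1-\alpha$. We work on this event.

Let $H$ be the matrix obtained from $M+W$ by the eigenvalue thresholding, before clipping. By (F3), at most $r$ eigenvalues of $M+W$ have modulus $\tau$ or more, so $H-M$ has rank at most $2r$. Moreover, $\Op{H-M}\le\Op{H-(M+W)}+\Op W\le2\tau$. Since $\|M\|_\infty\le\tau_{2,\Delta,T}$, clipping moves no entry further from $M$. Therefore
\begin{equation}\label{eq-err}
\Fr{V-M}\le\Fr{H-M}\le2\tau\sqrt{2r}\le\delta,\qquad\mbox{where }\delta=3\tau\sqrt r.
\end{equation}

\medskip\noindent
\textbf{Step 3: this pair raises an alarm.}
Put $\Lambda=n\rho+\log(\Delta/\alpha)$. Since $T\le2\Delta$ and $n\rho\ge\log2$, we have $\log(T/\alpha)\le\Lambda$. Since $\log_2T\le T-1$, we also have $\varepsilon_T^2\le2\log(T^3/\alpha)\le6\Lambda$. Thus $\delta\le3(C+3)\sqrt{r\Lambda}$ and $b_T\le C_1\sqrt\Lambda$. The choices of $h$ and $K$ now give
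\[
\Fr M\ge\kappa\sqrt{h/2}\ge\kappa\sqrt D/2=K\sqrt{r\Lambda}>2\delta+2b_T+C\log^{1/2}(T/\alpha).
\]
By \eqref{eq-err}, $\Fr V\ge\Fr M-\delta>C\log^{1/2}(T/\alpha)$, which is the first alarm condition. Hence \eqref{eq-E} applies. Together with the Cauchy--Schwarz inequality, it gives the second condition:
\[
\frac{(\widehat A_{\Delta,T},V)}{\Fr V}\ge\frac{(M,V)}{\Fr V}-b_T\ge\Fr V-\delta-b_T\ge\Fr M-2\delta-b_T>b_T.
\]
So $\widehat t\le T$. With Step~1, $0<\widehat t-\Delta\le h<\max\{2,D\}$, which proves (iii).

\medskip\noindent
\textbf{Step 4: part (ii).}
Both $n\rho$ and $\log(\Delta/\alpha)$ are at least $\log2>2/3$, so $\Lambda\le3n\rho\log(\Delta/\alpha)$. As $\kappa=\kappa_0n\rho$, this gives $D\le D_0$. Condition \eqref{eq-snr} says that $D_0<\Delta$, so (ii) follows from (iii).
\end{proof}

\end{document}
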